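\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\Tw}{\operatorname{Tw}}

\title[The smallest planar open books with infinitely many homology ball fillings]
{The smallest planar open books with infinitely many\\ homology ball Stein fillings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a contact homology sphere, supported by a planar open book with seven binding components, which has infinitely many pairwise non-homeomorphic Stein fillings that are \emph{integral} homology balls. We prove that seven is the least possible number: with six binding components, only finitely many Stein fillings, up to diffeomorphism, are $\Z/2$--homology balls. With at most five binding components there are only finitely many minimal symplectic fillings altogether. Thus Ozbagci's examples with infinitely many rational homology ball fillings, which have six binding components, are also as small as possible.
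\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma_0^n$ be the sphere with $n$ holes. An open book with this page is called \emph{planar}, and it has $n$ binding components. Suppose that $(\Sigma_0^n,\phi)$ supports $(Y,\xi)$. By a theorem of Wendl \cite{Wendl}, each minimal strong symplectic filling of $(Y,\xi)$, and in particular each Stein filling, is deformation equivalent to the Lefschetz fibration $X(\Sigma_0^n;c_1,\dots,c_N)$ of a factorization $\phi=t_{c_1}\cdots t_{c_N}$ into right-handed Dehn twists along homologically nontrivial curves. Conversely, every such factorization gives a Stein filling \cite{AO,LP}. Hurwitz equivalent factorizations give deformation equivalent fillings \cite{LVW}.

Lisi and Wendl \cite{LW} conjectured that a planar contact manifold has finitely many minimal fillings up to deformation. Baykur \cite{Baykur} refuted this with an example on $\Sigma_0^6$. Using the same page, Ozbagci \cite[Theorem~1.1]{Oz1} found contact manifolds with infinitely many pairwise non-homeomorphic Stein fillings that are rational homology balls. These fillings have first homology of order four, as do the further examples in \cite{Oz2}. More recently, Akbulut, Akhmedov, Park and Y\i ld\i z \cite[Theorem~B]{AAPY} constructed contact homology spheres with infinitely many contractible Stein fillings. Their fillings are pairwise non-diffeomorphic, but they are homeomorphic to one another.

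\smallskip
\noindent\emph{Homology ball fillings.} Our main result strengthens Ozbagci's theorem from rational to integral homology balls, and it determines exactly how large the page must be in both cases.

\begin{theorem}\label{thm:main}
\leavevmode
\begin{enumerate}
\item There is a contact integral homology sphere, supported by a planar open book with seven binding components, which has infinitely many Stein fillings that are integral homology balls with pairwise non-isomorphic fundamental groups.
\item If $(Y,\xi)$ is supported by a planar open book with at most six binding components, then, up to diffeomorphism, only finitely many of its Stein fillings are $\Z/2$--homology balls.
\item If $(Y,\xi)$ is supported by a planar open book with at most five binding components, then it has only finitely many minimal strong symplectic fillings up to deformation.
\end{enumerate}
\end{theorem}

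Combining this with \cite[Theorem~1.1]{Oz1}, we obtain the following.

\begin{corollary}\label{cor:sharp}
The least number of binding components of a planar open book whose contact manifold has infinitely many pairwise non-homeomorphic Stein fillings is
\begin{itemize}
\item six, if the fillings are arbitrary or are required to be rational homology balls;
\item seven, if they are required to be integral homology balls.
\end{itemize}
The same numbers hold with ``non-diffeomorphic'' in place of ``non-homeomorphic''.
\end{corollary}

In particular, Baykur's basic example and the examples of \cite[Theorem~1.1]{Oz1} have binding number six in the sense of \cite{EO}, and the example in part~(1) has binding number seven. Part~(2) shows that the $2$--torsion in Ozbagci's fillings cannot be avoided on his page. Part~(3) gives the exact range of pages for which the conjecture of Lisi and Wendl is true.

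\smallskip
\noindent\emph{The construction.} As in \cite{Baykur,Oz1}, we conjugate part of a factorization by a Dehn twist which commutes with the product of that part. One lantern substitution in Baykur's relation replaces the Klein bottle group $\langle a,b\mid a^2=b^2\rangle$ by the trefoil group $\langle a,b\mid a^2=b^3\rangle$. Related torus twists on thickened knot exteriors appear in \cite{Gompf,MZ}. The fundamental groups of our fillings are perfect, and we distinguish them by the homology of their subgroups of index ten.

\smallskip
\noindent\emph{The finiteness statements.} For three-strand braids, finiteness up to Hurwitz equivalence was proved by Orevkov \cite{Orevkov}. For four-strand braids and half twists it fails \cite{BVHM}. Our proof has two steps. First we show that, for $n\le6$, there are finitely many factorizations up to Hurwitz moves and partial conjugations. Baykur \cite[Remark~4]{Baykur} raised a question of this kind for all planar pages. We use the ball quotients of Deligne and Mostow and a curvature theorem of Allcock; the cutting argument is in the spirit of Thurston's pleated surfaces and of \cite{Bowditch}. Then we show that, under the hypotheses of (2) and (3), partial conjugations do not change the filling. Here we represent factorizations by arrangements of sections, as in \cite{PS}, and we fill a torus by holomorphic disks, as in \cite{Eliashberg}.

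\smallskip
\noindent\emph{Outline.} In Section~\ref{sec:seven} we prove Theorem~\ref{thm:main}(1). In Section~\ref{sec:twisting} we prove finiteness up to partial conjugation. Parts (3) and (2) are proved in Sections~\ref{sec:five} and~\ref{sec:six}.

\section{Integral homology ball Stein fillings}\label{sec:seven}

\subsection{A monodromy on the seven-holed sphere}

View $\Sigma_0^6$ as a disk with a row of holes $\delta_1,\dots,\delta_5$. Let $x_1,\dots,x_5$ be the generators of its fundamental group used in \cite{Baykur}, so that a round curve about consecutive holes is $x_j\cdots x_i$. By \cite[Lemma~3 and the proof of Theorem~1]{Baykur}, there are simple closed curves
\[
u=x_3x_2,\quad v=x_5x_4x_2,\quad w=x_5x_4x_3x_2x_1x_2^{-1}x_4^{-1},\quad z=x_4x_2x_1x_2^{-1},\quad \alpha=x_2x_1
\]
such that $t_ut_vt_wt_z$ commutes with $t_\alpha$. The map $t_\alpha^{-\ell}$ sends $x_i$ to $\alpha^{-\ell}x_i\alpha^{\ell}$ for $i=1,2$, and it fixes the other generators.

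Glue a pair of pants to $\delta_3$. This gives $\Sigma_0^7$, with new holes $\delta_3',\delta_3''$. Its fundamental group $F$ is free on $x_1,x_2,x_3',x_3'',x_4,x_5$, and $x_3=x_3''x_3'$. The lantern relation in the disk bounded by $u$ is
\[
t_{u'}t_{u''}t_{\delta_3}=t_u\,t_{\delta_2}t_{\delta_3'}t_{\delta_3''},
\]
where $u'=x_3'x_2$, and $u''$ is one of the two curves $x_3''x_2$ and $x_3''x_3'x_2(x_3')^{-1}$. It will not matter which one.

\begin{lemma}\label{lem:block}
The product $t_{u'}t_{u''}t_vt_wt_z$ commutes with $t_\alpha$. The quotient of $F$ by the normal closure of $u',u'',v,w,z$ is $\Gamma=\langle a,b\mid a^2=b^3\rangle$, and the quotient map $\theta$ is given by
\begin{equation}\label{eq:theta}
(x_5,\,x_4,\,x_3'',\,x_3',\,x_2,\,x_1)\longmapsto(ab^{-1},\ ba^{-1}b^{-1},\ b^{-1},\ b^{-1},\ b,\ a).
\end{equation}
\end{lemma}

\begin{proof}
The twist $t_{\delta_3}$ commutes with every mapping class supported in the old page. Hence the product equals $t_ut_vt_wt_z\,t_{\delta_3}^{-1}$ times boundary twists, and it commutes with $t_\alpha$. Put $a=x_1$ and $b=x_2$. The relations $u'=u''=1$ give $x_3'=x_3''=b^{-1}$. Then $z=v=1$ give the values of $x_4$ and $x_5$ in \eqref{eq:theta}, and $w$ becomes $b^{-2}a^2b^{-1}$.
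\end{proof}

Let $c$ be a homologically nontrivial simple closed curve on $\Sigma_0^7$, and for $\ell\ge0$ put
\[
X_\ell(c)=X\bigl(\Sigma_0^7;\,c,\,t_\alpha^\ell(u'),\,t_\alpha^\ell(u''),\,t_\alpha^\ell(v),\,t_\alpha^\ell(w),\,t_\alpha^\ell(z)\bigr).
\]
By Lemma~\ref{lem:block}, these are Stein fillings of a single contact manifold. Applying $t_\alpha^{-\ell}$ to the vanishing cycles gives
\begin{equation}\label{eq:pi1}
\pi_1(X_\ell(c))\cong\Gamma/\langle\!\langle\theta(t_\alpha^{-\ell}(c))\rangle\!\rangle .
\end{equation}
We write $e\colon\Gamma\to\Z$ for the abelianization, with $e(a)=3$ and $e(b)=2$.

\subsection{A group of affine permutations}

Let $\Omega=\{1,\dots,10\}$. Let $H$ be the group of bijections $(j,i)\mapsto(j+s_i,\pi(i))$ of $\Z\times\Omega$ for which the \emph{linear part} $\pi$ is even and the \emph{shifts} $s_i\in\Z$ have sum zero. We compose from right to left. Thus $H=L\rtimes A_{10}$, where the lattice $L\subset\Z^{10}$ of translations consists of the vectors with sum zero. The shift of a cycle of $\pi$ is the sum of the $s_i$ along it. Define
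\[
\bar a=(1\ 8)(2\ 4)(5\ 7)(9\ 10)\ \text{ with } s_1=-1,\ s_8=1,\qquad \bar b=(1\ 2\ 3)(4\ 5\ 6)(7\ 8\ 9),
\]
where all the other shifts are zero. Then $\bar a^2=\bar b^3=1$, so we have a homomorphism $\Gamma\to H$.

\begin{lemma}\label{lem:H}
\leavevmode
\begin{enumerate}
\item The homomorphism $\Gamma\to H$ is onto.
\item The element $(\bar b\bar a)^{-21}$ is the translation by a vector $\nu$ with $\bar b\nu\ne\nu$.
\item For every conjugate $b_0$ of $\bar b$, there are conjugates $a_1$ of $\bar a$ and $b_1$ of $\bar b$ with $a_1b_0^{-1}b_1^{-1}=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
A direct computation gives the following cycles and shifts:
\[
\begin{array}{rll}
\bar b\bar a: & (1\ 9\ 10\ 7\ 6\ 4\ 3)(2\ 5\ 8), & \text{shifts } -1,\ 1,\\[2pt]
(\bar b\bar a)^3\bar b^{-1}\bar a: & (1\ 3\ 2)(4\ 7\ 9)(5\ 6)(8\ 10),\quad & \text{shifts } 0,\ -2,\ 1,\ 1.
\end{array}
\]
The linear parts of $\bar a$ and $\bar b$ generate a transitive group. It contains a $7$--cycle, so it is primitive. It also contains a $3$--cycle, so it is $A_{10}$ by Jordan's theorem. The sixth power of the second element above is the translation with entries $0$ on $\{1,2,3\}$, $-4$ on $\{4,7,9\}$ and $3$ on $\{5,6,8,10\}$. Subtracting its images under $(1\ 5)(2\ 3)$ and $(1\ 4)(2\ 3)$ gives $3$ and $4$ times a difference of two basis vectors. By $2$--transitivity, the image of $\Gamma$ contains $L$. This proves (1).

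The vector $\nu$ has entries $-7$ on $\{2,5,8\}$ and $3$ elsewhere, which gives (2).

The element $\bar a$ is conjugate to its linear part by a translation supported on $\{1,3\}$. Each of the cycle types $2^41^2$ and $3^31$ is a single conjugacy class of $A_{10}$. Let $A_4$ act on the four vertices and six edges of a tetrahedron. Its involutions have type $2^41^2$, and its elements of order three have type $3^31$. An involution of $A_4$ is a product of two elements of order three. This proves (3) for one $b_0$, and hence for all.
\end{proof}

\subsection{The last vanishing cycle}

For $k\ge0$, let $\rho_k\colon F\to H$ be the composition of $\theta\circ t_\alpha^{-21k}$ with $\Gamma\to H$.

\begin{lemma}\label{lem:curve}
There are a simple closed curve $c$ and a nonzero vector $\omega\in L$ such that $e(\theta(c))=-1$ and, for every $k$, the element $\rho_k(c)$ is the translation by $k\omega$.
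\end{lemma}

\begin{proof}
Hurwitz moves on the ordered basis $(x_5,x_4,x_3'',x_3',x_2,x_1)$ of $F$ are induced by diffeomorphisms of the page. So in any basis obtained in this way, a product of consecutive entries is represented by a simple closed curve.

We use a standard manipulation. Call two consecutive entries a \emph{pair} if their product lies in $\ker\theta$. A pair can be moved as a unit past another entry in two ways. One changes no image under $\theta$, and the other conjugates the pair by that entry. Thus a pair can be put in any position, and its two images can be conjugated by any element of the group generated by the other images, without changing those.

Move the pair $(x_3',x_2)$ to the right end. Three Hurwitz moves change the other four images as follows:
\[
(ab^{-1},\,ba^{-1}b^{-1},\,b^{-1},\,a)\ \sim\ (a^{-1},\,ab^{-1},\,b^{-1},\,a)\ \sim\ (a^{-1},\,a,\,b^{-1}a,\,a^{-1}b^{-1}a).
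\]
We now have a second pair, and the two remaining images generate $\Gamma$. Hence, for arbitrary conjugates $a_1$ of $a$ and $b_1$ of $b$, there is a basis $(y_1,\dots,y_6)$ with images
\[
(b^{-1}a,\ a_1^{-1},\ a_1,\ a^{-1}b^{-1}a,\ b_1^{-1},\ b_1),
\]
in which $y_5=gx_3'g^{-1}$ and $y_6=gx_2g^{-1}$ for some $g\in F$. By Lemma~\ref{lem:H}, we can choose $a_1$ and $b_1$ so that $\rho_0(y_3y_4y_5)=1$. Put $\gamma=y_5y_6$ and
\[
c_0=y_3y_4y_5,\qquad c_1=y_3y_4\,\gamma y_5\gamma^{-1}.
\]
Both are represented by simple closed curves, the second by two more Hurwitz moves. Since $\theta(\gamma)=1$, both satisfy $\rho_0(c_i)=1$ and $e(\theta(c_i))=3-2-2=-1$.

The homomorphism $\rho_k$ is obtained from $\rho_0$ by conjugating the images of $x_1$ and $x_2$ by the translation $k\nu$. Hence $\rho_k(x)$ is $\rho_0(x)$ followed by the translation $k\lambda(x)$, where
\[
\lambda(xy)=\lambda(x)+x\cdot\lambda(y),\qquad\lambda(x_1)=(1-\bar a)\nu,\qquad\lambda(x_2)=(1-\bar b)\nu,
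\]
and $\lambda$ vanishes on the other generators. Here $F$ acts on $L$ through $\rho_0$. We find $\lambda(\gamma)=g\cdot(\bar b^{-1}-1)\nu$, and therefore
\[
\lambda(c_1)-\lambda(c_0)=y_3y_4(1-y_5)\cdot\lambda(\gamma)=-y_3y_4g\cdot(1-\bar b^{-1})^2\nu .
\]
This is nonzero, because $\bar b$ has finite order and $\bar b\nu\ne\nu$. So we can take $c$ to be $c_0$ or $c_1$, and $\omega=\lambda(c)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(1)}

Let $c$ be the curve of Lemma~\ref{lem:curve}, and put $W_k=X_{21k}(c)$ for $k\ge1$. The relator $r_k$ in \eqref{eq:pi1} has $e(r_k)=-1$, so $H_1(W_k;\Z)=0$. The manifold $W_k$ has one $0$--handle, six $1$--handles and six $2$--handles. Hence it is an integral homology ball, and its boundary is an integral homology sphere.

Let $K\subset\Gamma$ be the stabilizer of $1\in\Omega$, a subgroup of index ten. The shift at $1$ is a surjective homomorphism $s\colon K\to\Z$. The group $K/\langle a^2\rangle$ acts on the Bass--Serre tree of $\Z/2*\Z/3$ with finite stabilizers. The quotient graph has ten edges, and it has $6+4$ vertices, one for each orbit of $\bar a$ or $\bar b$ on $\Omega$. So its first Betti number is one, and $b_1(K)\le2$.

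All conjugates of $r_k$ lie in $K$, and the values of $(e,s)$ on them are the vectors $(-1,k\omega_i)$, $i\in\Omega$. The $\omega_i$ have sum zero and are not all zero, so these vectors span $\mathbb Q^2$. Consequently the subgroup $K/\langle\!\langle r_k\rangle\!\rangle$ of $\pi_1(W_k)$, which has index ten, has finite abelianization. The map $s$ sends this abelianization onto $\Z/k$, so its order is at least $k$. A finitely generated group has only finitely many subgroups of index ten. Therefore the groups $\pi_1(W_k)$ fall into infinitely many isomorphism classes. \qed

\section{Factorizations up to twisting}\label{sec:twisting}

Let $G_n$ be the quotient of $\Mod(\Sigma_0^n,\partial\Sigma_0^n)$ by the boundary twists. It is the fundamental group of the moduli space $M_{0,n}$ of spheres with $n$ labelled points, and it is generated by Dehn twists.

From now on, a \emph{curve} on the page is an isotopy class of simple closed curves with at least two holes on each side. A curve determines a partition of the holes, which is invariant under $G_n$. Distinct disjoint curves have distinct partitions. A curve is \emph{small} if one of its sides contains exactly two holes, and \emph{large} otherwise. For $n\le6$, large curves occur only when $n=6$. For a multicurve $\sigma$, we write $\Tw(\sigma)$ for the free abelian group generated by the twists along its components.

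The number of vanishing cycles which separate two given holes depends only on the monodromy, as one sees by capping the other holes \cite{PV}. So the length of a positive factorization is bounded. The boundary-parallel factors are central, and they are determined by the monodromy and the other factors. We may therefore set them aside and work in $G_n$.

A \emph{block} of a factorization is a string of consecutive factors. Suppose that the product $B$ of a block fixes a curve $\alpha$. A \emph{twisting} conjugates the factors of the block by one of the following elements, or by its inverse:
\begin{itemize}
\item the Dehn twist $t_\alpha$;
\item if $\alpha$ is large, the restriction $B'$ of $B$ to one side of $\alpha$, extended by the identity. This is well defined up to a power of $t_\alpha$.
\end{itemize}
These elements commute with $B$, so the total product does not change.

\begin{proposition}\label{prop:finite}
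Let $4\le n\le6$, $\phi\in G_n$ and $N\ge1$. Up to Hurwitz moves and twistings, $\phi$ has only finitely many factorizations into $N$ right-handed Dehn twists.
\end{proposition}

\subsection{A negatively curved model}

For $n=4,5,6$ we have
\[
M_{0,n}=\Lambda\backslash(\mathbb B-\mathcal H).
\]
Here $\mathbb B$ is complex hyperbolic space of dimension $n-3$, scaled to have curvature at most $-1$. The set $\mathcal H$ is a locally finite union of complex hyperplanes, any two of which are disjoint or orthogonal. The group $\Lambda$ is a lattice acting freely on $\mathbb B-\mathcal H$.

For $n=4$ we use the hyperbolic orbifold $S^2(4,4,4)$. For $n=5$ and $n=6$ this is the theorem of Deligne and Mostow \cite{DM} for the weights $(\frac25,\dots,\frac25)$ and $(\frac13,\dots,\frac13)$; see also \cite{Thurston}. Points of $\mathcal H$ correspond to collisions of disjoint pairs of marked points. The quotient $\Lambda\backslash\mathbb B$ is compact for $n\le5$. For $n=6$ it has ten cusps, which correspond to pinching a large curve.

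Let $Z_n$ be the metric completion of the universal cover of $\mathbb B-\mathcal H$. Allcock \cite{Al1,Al2} proved that, in a complete simply connected manifold of curvature at most $\kappa\le0$, the completed universal cover of the complement of a locally finite orthogonal family of complete totally geodesic submanifolds of codimension two is $\mathrm{CAT}(\kappa)$. Thus $Z_n$ is $\mathrm{CAT}(-1)$. The group $G_n$ acts on it by isometries, with quotient $\Lambda\backslash\mathbb B$.

Remove small disjoint cusp neighborhoods from $\Lambda\backslash\mathbb B$. Define the \emph{depth} $h\colon Z_n\to[0,\infty)$ by pulling back the distance to the remaining compact set. It is $1$--Lipschitz, and it vanishes if $n\le5$. Fix $z_0\in Z_n$ with $h(z_0)=0$. We use three properties.
\begin{itemize}
\item[(Z1)] A Dehn twist along a small curve has a fixed point in $Z_n$.
\item[(Z2)] The components of $\{h>0\}$ form finitely many orbits. The stabilizer of a component $U$ fixes a large curve. For each $D$, the points of $U$ of depth at most $D$ lie within bounded distance of one orbit of this stabilizer.
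\item[(Z3)] For each $D$ there are $\varepsilon\in(0,1)$, a finite set $E\subset Z_n$ containing $z_0$, and multicurves $\sigma_y$, $y\in E$, of small curves, with the following properties. Every point of depth at most $D$ is at distance less than $\varepsilon$ from $G_nE$. Every element which moves $y\in E$ by less than $6\varepsilon$ lies in $\Tw(\sigma_y)$.
\end{itemize}
Indeed, near a collision of $k$ pairs, the local fundamental group of $M_{0,n}$ is generated by $k$ commuting twists along small curves. These fix the corresponding point of $Z_n$, and the local group contains every element which moves that point sufficiently little. This gives (Z1), and it gives (Z3) because $\{h\le D\}/G_n$ is compact. Property (Z2) restates the description of the cusps.

Call a subset $K\subset G_n$ \emph{bounded} if $Kz_0$ is bounded. Since the action is not proper, a bounded set may be infinite.

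\begin{lemma}\label{lem:bounded}
A subset of $G_n$ is bounded if and only if it lies in a finite product of finite sets and cyclic groups generated by twists along small curves.
\end{lemma}

\begin{proof}
Such products are bounded by (Z1). Conversely, if $g$ lies in a bounded set, the geodesic from $z_0$ to $gz_0$ has bounded length, and hence bounded depth. Subdivide it into segments of length at most $\varepsilon$, and approximate the division points by points of $G_nE$. This writes $g$ as a product of boundedly many elements $k$, each satisfying $d(y,ky')<3\varepsilon$ for some $y,y'\in E$. For given $y$ and $y'$, these elements lie in one coset of $\Tw(\sigma_y)$, by (Z3).
\end{proof}

Let $P_\alpha\subset G_6$ be the stabilizer of a large curve $\alpha$. Restriction to the two sides gives
\begin{equation}\label{eq:P}
P_\alpha/\langle t_\alpha\rangle\cong G_4\times G_4 .
\end{equation}
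Each projection is the restriction of a homomorphism $G_6\to G_4$ which forgets two points. By Lemma~\ref{lem:bounded}, a bounded subset of $G_6$ contained in $P_\alpha$ has bounded projections. Conversely, a product of two bounded subsets of $G_4$ lifts to a bounded subset of $G_6$.

\subsection{Bounding a factorization}

Let $R$ be a compact planar surface with boundary components $\partial_0,\dots,\partial_N$, $N\ge1$, and with a base point on each of them. We will sometimes add further base points. A \emph{cocycle} $\rho$ assigns, multiplicatively, an element of $G_n$ to each homotopy class of paths between base points.

We can describe a cocycle by a homomorphism $\pi_1(R)\to G_n$ and an equivariant choice of a \emph{frame} $k(q)\in G_n$ at each lift $q\in\widetilde R$ of a base point. The value on a path from $q$ to $q'$ is $k(q)^{-1}k(q')$. Given an equivariant map $f\colon\widetilde R\to Z_n$, we say that the frame \emph{carries} $q$ to $k(q)^{-1}f(q)$.

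An \emph{arc system} consists of $N$ embedded arcs from the base point of $\partial_0$ to those of $\partial_1,\dots,\partial_N$, disjoint except at their common endpoint. The diffeomorphisms of $R$ which fix $\partial R$ act on arc systems with finitely many orbits, up to isotopy.

Suppose that $\rho(\partial_0)=\phi$ and that the other boundary values are right-handed Dehn twists. Each arc system then gives a factorization of $\phi$, and different arc systems give Hurwitz equivalent ones. Every factorization arises in this way, with the $\rho(\partial_i)$ taken from a fixed finite set.

Let $\gamma\subset R$ be a simple closed curve whose holonomy $B$ fixes a curve $\alpha$. We \emph{twist} $\rho$ along $\gamma$ by inserting $t_\alpha^{\pm1}$ or $(B')^{\pm1}$ into the value of a path at each crossing with $\gamma$, according to the sign of the crossing. The values on paths disjoint from $\gamma$ do not change. On factorizations this is, up to Hurwitz moves, a twisting of the block enclosed by $\gamma$.

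\begin{lemma}\label{lem:arcs}
Let $4\le n\le6$. For every $N$ and every bounded $K\subset G_n$, there is a bounded $K'\subset G_n$ with the following property. Every cocycle with boundary values in $K$ can be twisted into one whose values on some arc system lie in $K'$.
\end{lemma}

\begin{proof}
We prove the lemma first for $n\le5$, and then for $n=6$ using the case $n=4$. All bounds depend only on $N$ and $K$.

\smallskip
\noindent\emph{Step 1: a surface of bounded area.} Triangulate $R$ with the base points as the only vertices. Define an equivariant map $f$ by $f(q)=k(q)z_0$ on vertices and by geodesics on edges. By Reshetnyak's theorem \cite{Resh}, a geodesic triangle in a $\mathrm{CAT}(-1)$ space is filled by a $1$--Lipschitz image of its comparison triangle in $\mathbb H^2$. We use these fillings to extend $f$.

The comparison triangles have area less than $\pi$, and they give $R$ a piecewise hyperbolic metric, possibly degenerate. Enlarging it slightly, we obtain a smooth Riemannian metric for which $f$ is $1$--Lipschitz. The area of $R$ and the length of $\partial R$ are at most a bounded number $A$.

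\smallskip
\noindent\emph{Step 2: cutting along short loops.} Take $\varepsilon$ and $E$ from (Z3) with $D=1$. Let $\delta$ be a smooth $2$--Lipschitz function on $R$ which differs by less than $1$ from the distance to $\partial_0$. Call $t$ \emph{good} if it is a regular value of $\delta$, it is not attained on $\partial R$, and $\delta^{-1}(t)$ has length less than $\varepsilon$. By the coarea formula, the values which are not good have measure at most $2A+2A/\varepsilon$. So, putting $t_0=0$, we can choose good values $t_1,t_2,\dots$ for which the differences $t_{j+1}-t_j$ are bounded and at least $2$. Cut $R$ along those components of these levels which do not bound disks, and put a base point on each cutting loop.

Each piece $Q$ has an outer boundary component, which faces $\partial_0$. Suppose that it lies on the level $t_j$, where $j=0$ stands for $\partial_0$. Then $\delta\le t_{j+1}$ on $\partial Q$. For otherwise a component of the level $t_{j+1}$ would separate two boundary components of $Q$, and we would have cut along it.

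It follows that a shortest path from a point of $\partial Q$ to $\partial_0$ reaches the outer boundary of $Q$ within bounded length. Where this path leaves $Q$, we reroute it along $\partial Q$, which has bounded length. So the base points of $Q$ are at bounded distance from each other in $Q$, and shortest paths give an arc system of bounded length. Its union with $\partial Q$ is the \emph{spine} of $Q$. The spine carries $\pi_1(Q)$.

At most $N-1$ pieces are not annuli, and at most $N+1$ pieces meet $\partial R$. Merge consecutive annuli among the remaining pieces into \emph{tubes}. Now there are boundedly many pieces and tubes. Both ends of each tube have length less than $\varepsilon$.

\smallskip
\noindent\emph{Step 3: the cusps.} Consider a tube. Lift an arc joining its base points, and let $x,x'$ be the images under $f$ of the ends of the lift. The holonomy of the tube moves $x$ and $x'$ by less than $\varepsilon$. By convexity it moves every point of $[x,x']$ by less than $\varepsilon$.

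If $[x,x']$ misses $\{h\le1\}$, call the tube \emph{cuspidal}. Otherwise, let $p$ and $p'$ be the first and last points of $[x,x']$ in $\{h\le1\}$. Divide the tube into three annuli, and send the two new base points to $p$ and $p'$. Call the middle annulus \emph{thin} and the outer ones \emph{cuspidal}. We omit an outer annulus if $p=x$ or $p'=x'$, respectively. Finally, call a piece \emph{cuspidal} if $f$ maps the lifts of its spine into $\{h>0\}$. Nothing is cuspidal when $n\le5$, and a piece meeting $\partial R$ is never cuspidal.

The holonomy of a cuspidal part preserves the component of $\{h>0\}$ which contains the images of its base points. Adjacent cuspidal parts share a base point, so they determine the same component. Merge them into \emph{cusp regions}.

Now $R$ is divided into boundedly many non-cuspidal pieces, thin annuli and cusp regions. Every remaining base point lies on a non-cuspidal piece or on a thin annulus, so its image has bounded depth. Choose frames which carry the new base points within bounded distance of $z_0$. Then the boundary values of all parts are bounded, and so are the values on the arc systems of the non-cuspidal pieces. Two such choices of frames differ by bounded elements. We may therefore choose convenient frames for each part separately.

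\smallskip
\noindent\emph{Step 4: twisting inside each part.} Consider a thin annulus. Choose frames carrying its base points within $\varepsilon$ of points $y_0,y_1\in E$. By (Z3), its boundary values $B_0,B_1$ are multitwists, with supports $\tau_0\subset\sigma_{y_0}$ and $\tau_1\subset\sigma_{y_1}$. The value $k$ on a connecting arc conjugates $B_1$ to $B_0$, so $k(\tau_1)=\tau_0$. There are finitely many possible pairs $(\tau_0,\tau_1)$. For each of them, fix an element $k_0$ with $k_0(\tau_1)=\tau_0$. Then $kk_0^{-1}$ stabilizes $\tau_0$, so it is a product of twists along curves which do not cross $\tau_0$. All these curves are fixed by $B_0$. Hence twistings along the core of the annulus replace $k$ by $k_0$.

Next consider a cusp region $Q$. By (Z2), we can choose frames so that the cocycle on $Q$ takes values in $P_\alpha$, with $\alpha$ in a fixed finite set. Its two projections $\rho_1,\rho_2$ under \eqref{eq:P} have bounded boundary values. A twisting of one projection is induced by a twisting of $\rho$ which leaves the other projection unchanged. By the case $n=4$, we may assume that each $\rho_i$ is bounded on some arc system of $Q$.

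Precomposing only $\rho_2$ with the Dehn twist along a curve $\gamma\subset Q$ is also induced by a twisting of $\rho$, namely by the restriction of $\rho(\gamma)$ to the second side of $\alpha$. These Dehn twists generate the mapping class group of $Q$ relative to its boundary. So we can arrange that the two arc systems belong, up to a common diffeomorphism, to a fixed finite list. Then $\rho_1$ and $\rho_2$ are bounded on the same arc system. The value of $\rho$ on each arc is now a bounded element times a power of $t_\alpha$. We remove that power by twisting along a curve parallel to the boundary component at the end of the arc.

Every part now has bounded boundary values and bounded values on an arc system. Up to diffeomorphism, there are finitely many configurations of parts and arc systems. In each configuration, fix an arc system of $R$ and write its arcs as words in these arcs and loops. The values of these words are bounded.
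\end{proof}

\subsection{Proof of Proposition~\ref{prop:finite}}

By Lemma~\ref{lem:arcs}, it suffices to consider cocycles with fixed boundary values which are bounded on a fixed arc system. Cut $R$ along the arcs into a polygon. For each cocycle, map the vertices of the polygon by $f(q)=k(q)z_0$, map the sides to geodesics, and cone off geodesically. This gives equivariant maps $f\colon\widetilde R\to Z_n$. By convexity of the metric, they are uniformly Lipschitz for a fixed metric on $R$. Their images therefore have depth at most some $D$. On each component of $\partial\widetilde R$, these maps all agree up to the action of $G_n$.

Take $\varepsilon$ and $E$ from (Z3) for this $D$. Fix a triangulation of $R$ so fine that the image of every edge has length less than $\varepsilon$. At each vertex $p$, choose a frame carrying it within $\varepsilon$ of a point $y(p)\in E$. We keep the given frames at the original base points, and we make the same choices along $\partial R$ for all cocycles. Then
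\[
d\bigl(y(p),\,\rho(pq)\,y(q)\bigr)<3\varepsilon
\]
for every edge $pq$. There are finitely many functions $y$. So it suffices to show that two cocycles $\rho,\rho'$ with the same function differ by twistings.

Put $m(pq)=\rho'(pq)\rho(pq)^{-1}$. This element moves $y(p)$ by less than $6\varepsilon$. Hence
\begin{equation}\label{eq:local}
m(pq)\in\Tw(\sigma_{y(p)}),
\end{equation}
and $m=1$ on boundary edges. For a triangle $pqr$ we have
\[
m(qp)=\rho(pq)^{-1}m(pq)^{-1}\rho(pq),\qquad m(pr)=m(pq)\cdot\rho(pq)\,m(qr)\,\rho(pq)^{-1}.
\]

Fix a partition $\Pi$ of the holes. Let $\alpha_p$ be the component of $\sigma_{y(p)}$ with partition $\Pi$, if there is one; it is unique. Let $e_\Pi(pq)$ be the exponent of $t_{\alpha_p}$ in $m(pq)$, or zero if there is no $\alpha_p$. The two identities show that $e_\Pi$ is an integral $1$--cocycle vanishing on $\partial R$. They also show that $\rho(pq)(\alpha_q)=\alpha_p$ whenever $e_\Pi(pq)\ne0$.

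If $e_\Pi\ne0$, it is dual to a cooriented embedded closed $1$--manifold which meets each edge $pq$ in $|e_\Pi(pq)|$ points. Let $\gamma$ be a component. It is homotopic to a loop made of edges which it crosses. So its holonomy fixes $\alpha_p$, for a vertex $p$ of this loop. Twist $\rho$ along $\gamma$ by this curve, with the appropriate sign. This preserves \eqref{eq:local}, decreases $\sum|e_\Pi(pq)|$, and does not affect the other partitions. After finitely many steps we have $m=1$, that is, $\rho=\rho'$. \qed

\section{The five-holed sphere}\label{sec:five}

\subsection{Configurations of sections}

Let $B=t_{c_1}\cdots t_{c_m}$ on $\Sigma_0^n$. For each $k$, choose one of the two sides of $c_k$, and let $A_k$ be the set of holes on that side. The factorization is then the monodromy of a \emph{configuration} of sections $S_1,\dots,S_n$ of an $S^2$--bundle $W$ over the disk $\mathbb D$. The sections are disjoint except at one point in each of $m$ interior fibers. At the $k$-th point, the sections indexed by $A_k$ meet like distinct complex lines. To construct $W$, glue these local models along a regular fiber. Thus
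\[
S_i\cdot S_j=\#\{k: i,j\in A_k\}\qquad(i\ne j).
\]
Blowing up the $m$ points and removing neighborhoods of the sections gives the Lefschetz fibration $X_B=X(\Sigma_0^n;c_1,\dots,c_m)$.

Let $T\subset\partial W$ be a torus which meets each fiber over $\partial\mathbb D$ in a circle. For a section $C$ with boundary on $T$, let $C^2$ be its self-intersection number, with the boundary pushed off along $T$. If $\partial S_i$ and $\partial S_j$ lie on opposite sides of $T$, then
\begin{equation}\label{eq:square}
C^2=C\cdot S_i+C\cdot S_j-S_i\cdot S_j .
\end{equation}
To see this, extend the three sections as disjoint constant sections over a second disk. In the resulting closed manifold, $C-S_i$ and $C-S_j$ are multiples of the fiber class, so their product is zero.

\begin{lemma}\label{lem:foliation}
Suppose that one of the following holds.
\begin{enumerate}
\item[(a)] One section has boundary on $T$ and self-intersection zero, and the others miss $T$.
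\item[(b)] All the sections miss $T$, and two of them with boundaries on opposite sides of $T$ are disjoint.
\end{enumerate}
Then, after a small isotopy of the sections near $\partial W$, there are an almost complex structure $J$ and a trivialization $W=\mathbb D\times S^2$ with the following properties. The sections $S_i$ and the disks $\mathbb D\times\{w\}$ are $J$--holomorphic, and $T=\partial\mathbb D\times S^1$. In case {\rm(a)}, the distinguished section is $\mathbb D\times\{1\}$.
\end{lemma}

\begin{proof}
Near $\partial W$, choose bundle coordinates $(z,w)$ in which $T=\{|z|=|w|=1\}$. In case (a), we also require the distinguished section to be $w=1$. After a small isotopy, the boundaries of the sections are real analytic and the sections are holomorphic in a thin collar. Choose $J$ so that it is standard in this collar and near the intersection points, and so that the projection and all the sections are holomorphic. Once a fiberwise complex structure is fixed, these are affine conditions on $J$, so we can use a partition of unity.

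Glue $(W,J)$ to $(W,-J)$ by $(z,w)\mapsto(1/\bar z,1/\bar w)$. The result is an almost complex $S^2$--bundle over $S^2$ with holomorphic projection. It has an antiholomorphic involution $\iota$ with fixed set $T$. Its almost complex structure is tamed by a symplectic form, by Thurston's construction.

By the theory of ruled surfaces \cite{Gromov,McDuff}, such a bundle either has a holomorphic section of negative square, or is smoothly foliated by its holomorphic sections of square zero. Indeed, a class of sections of square $0$ or $-1$ has a nonzero Gromov invariant, and a reducible curve in this class is a negative section together with fibers.

Two sections of squares $s$ and $s'$ have intersection number $(s+s')/2$. In case (a), the double of the distinguished section has square zero, so positivity of intersections excludes a negative section. In case (b), a negative section would be unique, and hence $\iota$--invariant. It would then be the double of a holomorphic section $C$ of $W$ with boundary on $T$ and $C^2<0$. This contradicts \eqref{eq:square} for the two disjoint sections.

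So the foliation exists, and it is $\iota$--invariant. A leaf through a point of $T$ is itself invariant, so its part over $\partial\mathbb D$ lies in $T$. The leaves give the required trivialization.
\end{proof}

\subsection{Twisting is a Hurwitz equivalence}

\begin{proposition}\label{prop:five}
Let $B=t_{c_1}\cdots t_{c_m}$ in $G_5$, and suppose that $B$ fixes a curve $\alpha$. Then this factorization is Hurwitz equivalent to its conjugate by $t_\alpha$.
\end{proposition}

\begin{proof}
Number the holes $1,\dots,5$ so that $\alpha$ cuts off $\{1,2\}$. Let $n_{ij}$ be the number of vanishing cycles which cut off $\{i,j\}$. Interchanging $1$ and $2$ if necessary, we may assume that $n_{23}\ge n_{13}$.

Choose the side with three holes for all the cycles which cut off $\{1,2\}$, and for $n_{23}-n_{13}$ of those which cut off $\{2,3\}$. For all other cycles choose the side with two holes. In the resulting configuration,
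\[
S_1\cdot S_2=0,\qquad S_2\cdot S_3=S_1\cdot S_3=n_{13},
\]
and $S_2$ passes through no triple point.

Since $B$ fixes $\alpha$, there is a fibered torus $T$ which contains $\partial S_2$ and separates $\partial S_1$ from the other three boundaries. In the reference fiber, $\alpha$ bounds a neighborhood of the disk cut off by $T$ on the side of $S_1$. By \eqref{eq:square}, $S_2^2=0$. Apply Lemma~\ref{lem:foliation}(a). Then $S_2=\mathbb D\times\{1\}$, and for $j\ne2$ the section $S_j$ is the graph of a map $f_j\colon\mathbb D\to S^2$.

We claim that each $f_j$ has finitely many critical values. The map from $TS_j$ to the normal bundle of the foliation is complex linear. So $f_j$, which extends slightly beyond $\mathbb D$, is constant or quasiregular. In the second case it has finitely many branch points in $\mathbb D$, by Sto\"ilow's theorem. At every other point, $S_j$ meets the leaf with multiplicity one, and hence transversely. This proves the claim.

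Call $w\in S^2$ \emph{bad} if it is a critical value of some $f_j$, or a value of some $f_j$ at a point of $\mathbb D$ over which two of $S_1,S_3,S_4,S_5$ meet. There are finitely many bad values, and $1$ is not one of them. Choose a loop $w(s)$, based at $1$, which runs once around a thin neighborhood of $S^1$ and avoids the bad values. Replace $S_2$ by $\mathbb D\times\{w(s)\}$.

For every $s$, this section misses the others over $\partial\mathbb D$. It meets them in positive transverse double points, and no fiber contains two intersection points of the configuration. We thus have a loop of configurations. Along it, the singular values move by a braid in $\mathbb D$. In the reference fiber, the point $2$ travels once around the point $1$, which gives the mapping class $t_\alpha^{\pm1}$. So the Hurwitz action of this braid conjugates the factorization by $t_\alpha^{\pm1}$.
\end{proof}

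\subsection{Proof of Theorem~\ref{thm:main}(3)}

After positive stabilizations, we may assume that the page is $\Sigma_0^5$. This page has no large curves. By Proposition~\ref{prop:five}, applied to the block in question, every twisting is a composition of Hurwitz moves. By Proposition~\ref{prop:finite} and the bound on the length, the monodromy has finitely many positive factorizations up to Hurwitz equivalence. The result follows from Wendl's theorem. \qed

\section{The six-holed sphere}\label{sec:six}

On $\Sigma_0^6$, twistings can change the filling, as the examples of \cite{Baykur,Oz1} show. We prove that for short blocks this requires a linear relation modulo two. We identify $H_1(\Sigma_0^6;\Z/2)$ with the group of subsets of the holes, modulo complementation.

\subsection{Solid tori}

Let $B=t_{c_1}\cdots t_{c_m}$ fix a curve $\alpha$ on $\Sigma_0^6$, and let $I\mid O$ be the partition of $\alpha$. The copies of $\alpha$ in the pages form a torus $T_\alpha$ in $Y_B=\partial X_B$.

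\begin{lemma}\label{lem:solid}
Suppose that there are a hole $i_0\in I$, a number $r\in\{0,1\}$ and a choice of the sides $A_k$ such that, for all $j\in O$,
\[
S_{i_0}\cdot S_j=r,\qquad S_i\cdot S_j=0\quad(i\in I\setminus\{i_0\}).
\]
Then $T_\alpha$ bounds a solid torus in $X_B$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:foliation}(b) to $T_\alpha$, and put $V=\mathbb D\times S^1$. Each disk $C$ of $V$ has $C^2=0$. By \eqref{eq:square} and positivity of intersections, $C$ misses every section except $S_{i_0}$, and $C\cdot S_{i_0}=r$. In particular $V$ misses the points which are blown up. If $r=0$, then $V$ lies in $X_B$.

If $r=1$, then $V$ meets $S_{i_0}$ transversely in a core circle of $V$. So $V\cap X_B\cong T^2\times[0,1]$. Its second boundary torus is the part of the normal circle bundle of $S_{i_0}$ over an embedded circle. This circle bounds a disk in $S_{i_0}$, so the torus bounds a solid torus in $Y_B$. The union of the two pieces is a solid torus bounded by $T_\alpha$.
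\end{proof}

\begin{proposition}\label{prop:six}
Suppose that $m\le4$ and that $c_1,\dots,c_m$ are linearly independent in $H_1(\Sigma_0^6;\Z/2)$. If $B$ fixes a curve $\alpha$, then $T_\alpha$ bounds a solid torus in $X_B$.
\end{proposition}

\begin{proof}
Call $c_k$ \emph{mixed} if each of its sides meets both $I$ and $O$. If $c_k$ is not mixed, one of its sides is contained in $I$ or in $O$. We take that side as $A_k$. It contributes nothing to $S_i\cdot S_j$ for $i\in I$ and $j\in O$.

Take distinct $i,i'\in I$ and distinct $j,j'\in O$, and forget the other two holes. The image of $B$ in $G_4$ fixes the image of $\alpha$, so it is a power of the twist along that curve. The group $H_1(G_4)=\Z^3/(1,1,1)$ is generated by the classes of the twists with the three possible partitions. Hence
\begin{equation}\label{eq:balance}
\#\{k: c_k\text{ separates }\{i,j\}\text{ from }\{i',j'\}\}=\#\{k: c_k\text{ separates }\{i,j'\}\text{ from }\{i',j\}\}.
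\end{equation}

\smallskip
\noindent\emph{Small curves.} Let $I=\{1,2\}$. The mixed cycles are those which separate $1$ from $2$. Let $\mu$ be their number, and for each of them choose the side containing $1$. By \eqref{eq:balance}, every $j\in O$ lies in the same number $r$ of these sides. If $\mu>0$, then $1\le r\le\mu-1$. If $(\mu,r)=(4,2)$, the four cycles have sum zero modulo two, which is excluded. Otherwise $r\le1$ or $\mu-r=1$. Interchanging $1$ and $2$ in the second case, we can apply Lemma~\ref{lem:solid}.

\smallskip
\noindent\emph{Large curves.} Let $I=\{1,2,3\}$ and $O=\{4,5,6\}$. A mixed cycle has exactly one side which meets $I$ in a single hole $i$. This side is $\{i,j\}$ or $\{i\}\cup(O\setminus\{j\})$ for some $j\in O$. We say that the cycle has type $(i,j,+)$ or $(i,j,-)$, respectively. These types are symmetric under interchanging $I$ and $O$.

Let $M_{ij}$ be the number of cycles of type $(i,j,+)$ minus the number of type $(i,j,-)$. Then \eqref{eq:balance} reads $M_{ij}+M_{i'j'}=M_{ij'}+M_{i'j}$. So $M_{ij}=r_i+s_j$ for some integers $r_i,s_j$. Since $\sum|M_{ij}|\le4$, some row contains two zeros. After renumbering, we may take $r_1=s_4=s_5=0$, and then
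\[
\sum_i\bigl(2|r_i|+|r_i+s_6|\bigr)\le4 .
\]
It follows that $M$ is zero, or plus or minus a row or column of ones, or plus or minus the difference of such a row and column. Up to renumbering and interchanging $I$ and $O$, there are three cases.

(i) \emph{$M=0$.} The mixed cycles come in pairs of types $(i,j,+)$ and $(i,j,-)$. Each pair has sum $O$ modulo two, so there is at most one pair. If there is one, choose for both cycles the side containing $i$. Lemma~\ref{lem:solid} applies.

(ii) \emph{The mixed cycles have types $(1,4,\pm),(1,5,\pm),(1,6,\pm)$, with a common sign.} Every two-element subset of $O$ is the sum of two of these cycles. By independence, a fourth cycle, if there is one, has a side contained in $I$. Cap the holes $1,2$ if the sign is $+$, and the holes $2,3$ if it is $-$. The three mixed cycles become parallel to $\delta_4,\delta_5,\delta_6$. The fourth cycle becomes trivial or parallel to $\alpha$. So the restriction of $B$ to the side $O$ is $t_{\delta_4}t_{\delta_5}t_{\delta_6}$, up to a power of $t_\alpha$. The corresponding side of $T_\alpha$ in $Y_B$ is therefore Seifert fibered over a disk, and the three binding components are fibers of multiplicity one. It is a solid torus.

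(iii) \emph{The four cycles have types $(1,4,+),(2,4,+),(3,5,-),(3,6,-)$.} They cut off $\{1,4\}$, $\{2,4\}$, $\{1,2,5\}$ and $\{3,4,5\}$. Cap the holes $4$ and $5$. We see that the restriction of $B$ to the side $I$ is $t_{\delta_1}t_{\delta_2}t_{\delta_3}t_\beta$, up to a power of $t_\alpha$, for some curve $\beta$ cutting off $\{1,2\}$. The part of $Y_B$ inside $T_\beta$ is Seifert fibered over a disk without exceptional fibers, so it is a solid torus. The part between $T_\beta$ and $T_\alpha$ is Seifert fibered over an annulus without exceptional fibers, so it is $T^2\times[0,1]$. Again $T_\alpha$ bounds a solid torus in $Y_B$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(2)}

After positive stabilizations, we may assume that the page is $\Sigma_0^6$. A Lefschetz fibration with this fiber is a $\Z/2$--homology ball exactly when it has five vanishing cycles which form a basis of $H_1(\Sigma_0^6;\Z/2)$. Hurwitz moves and twistings preserve this condition. By Wendl's theorem and Proposition~\ref{prop:finite}, it suffices to show that a twisting does not change the diffeomorphism type of the total space $X$.

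Let the twisting conjugate a block with product $B$ by $g^{\pm1}$, where $g$ is $t_\alpha$ or $B'$. If the block contains all five vanishing cycles, this is a global conjugation, which does not change $X$. Otherwise the block satisfies the hypotheses of Proposition~\ref{prop:six}.

The manifold $X$ is obtained from $X_B$ by attaching $2$--handles along the other vanishing cycles, placed in pages of $Y_B$. Since $g$ commutes with $B$, it induces a diffeomorphism $\hat g$ of $Y_B$ which acts as $g$ on every page. After a global conjugation, the twisting leaves the block unchanged and moves the framed attaching link by $\hat g^{\mp1}$. So it suffices to extend $\hat g$ over $X_B$.

If $g=t_\alpha$, then $\hat g$ is a \emph{torus twist}. This means that it is supported in a collar $T_\alpha\times[0,1]$, where it has the form $(x,s)\mapsto(x+\eta(s),s)$ for a loop $\eta$ of translations of the torus. If $g=B'$, consider the suspension flow on the corresponding side of $T_\alpha$. It extends over the neighborhoods of the binding, and its time-one map on that side is $\hat g$. This flow gives an isotopy from $\hat g$ to a torus twist.

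By Proposition~\ref{prop:six}, $T_\alpha$ bounds a solid torus $V$ in $X_B$. Pushing its interior off the boundary, we may assume that $V$ is properly embedded. The translations of $\partial V$ extend to an action on $V$. The formula for the torus twist therefore defines a diffeomorphism of a collar $V\times[0,1]$, which extends by the identity over $X_B$. \qed

\begin{remark}
The proof of part~(2) compares the fillings only as smooth manifolds. We do not know whether these fillings also form finitely many classes up to symplectic deformation.
\end{remark}

\end{document}
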